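\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{counterexample}[theorem]{Counterexample}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathscr{A}}

\title{Compact embeddings of nonlocal spaces\\ by averaging up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection*{Motivation and main goals}
The first main result of Foghem's thesis \cite{Fog20} is a nonlocal
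Rellich--Kondrachov theorem. It says that the energy space of a non-integrable
L\'evy kernel on a bounded open set embeds compactly into $L^p$, provided that
the kernel and the set belong to one of three classes. The thesis draws on it
for Poincar\'e inequalities, for the Neumann and Robin problems, and for their
spectral theory.

The goal of this note is to prove that theorem, for all three classes and all
$1\le p<\infty$, in about one page. The tools are the inequalities of Jensen
and Young and polynomial approximation. The argument also shows that one of the
hypotheses can be deleted. As a complement, we give a short proof of the
well-posedness theorem of \cite{Fog20} for the Neumann problem. The density
theorems and the nonlocal-to-local limits of the thesis are not treated here.

\subsection*{Illustration in the local and nonlocal cases}
To prove the classical theorem, one compares a function with its mollification.
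Near the boundary the mollifier leaves the domain, so an extension operator or
a separate boundary estimate is needed. In the nonlocal case the kernel itself
provides weights for averaging, and they can be restricted to the domain. The
resulting average is close to the function as soon as the total weight is
uniformly large. By Dini's argument, this uniformity is automatic if the total
weight is infinite at each point of the \emph{closed} domain. Interior and
boundary points are therefore handled by the same estimate.

\subsection*{Energy spaces}
Throughout, $d\ge1$, $1\le p<\infty$, the set $\Omega\subset\R^d$ is nonempty,
open and bounded, and $\nu:\R^d\to[0,\infty]$ is measurable. We write
$a\land b=\min(a,b)$ and $B_r=B_r(0)$. For open sets $U\subset D$ put
\[
[u]_{U,D}^p=\int_U\int_D|u(x)-u(y)|^p\,\nu(x-y)\dd y\dd x .
\]
The space $W^p_\nu(U)$ consists of the measurable functions on $U$ for which
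$\|u\|^p_{L^p(U)}+[u]^p_{U,U}$ is finite. The space $W^p_\nu(\Omega|\R^d)$
consists of the measurable functions on $\R^d$ for which
$\|u\|^p_{L^p(\Omega)}+[u]^p_{\Omega,\R^d}$ is finite. These quantities define
the $p$-th powers of the respective (semi)norms. For $p=2$ the spaces are
denoted by $H_\nu(U)$ and $V_\nu(\Omega|\R^d)$ in \cite{Fog20}.

\subsection*{Main results and literature review}
Consider the conditions
\begin{gather}
\nu(-h)=\nu(h)\quad\text{and}\quad
\int_{\R^d}(1\land|h|^p)\,\nu(h)\dd h<\infty, \tag{$I_1$}\label{I1}\\
\int_{\R^d}\nu(h)\dd h=\infty. \tag{$I_2$}\label{I2}
\end{gather}
Following \cite{Fog20}, a couple $(\nu,\Omega)$ satisfying \eqref{I1} and
\eqref{I2} belongs to
\begin{itemize}
\item the class $\sA_1$ if there is a bounded operator
$E:W^p_\nu(\Omega)\to W^p_\nu(\R^d)$ with $Eu|_\Omega=u$;
\item the class $\sA_2$ if $\Omega$ has a Lipschitz boundary, $\nu$ is radial, and
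\[
q(\delta):=\delta^{-p}\int_{B_\delta}|h|^p\nu(h)\dd h\to\infty
\quad\text{as }\delta\to0;
\]
\item the class $\sA_3$ if, with
$\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\delta\}$,
\[
\widetilde q(\delta):=\inf_{a\in\partial\Omega}
\int_{\Omega_\delta}\nu(y-a)\dd y\to\infty\quad\text{as }\delta\to0.
\]
\end{itemize}

\begin{theorem*}[Theorem \ref{thm:main}]
If $(\nu,\Omega)$ belongs to $\sA_1$, $\sA_2$ or $\sA_3$, then the embeddings of
$W^p_\nu(\Omega)$ and of $W^p_\nu(\Omega|\R^d)$ into $L^p(\Omega)$ are compact.
In the class $\sA_2$, the condition on $q$ may be omitted.
\end{theorem*}

Apart from its last sentence, this is \cite[Theorem 3.89]{Fog20}; see also
\cite[Section 3]{FK24}. The proof in the thesis begins with local compactness
on $\R^d$. It transfers this to $\Omega$ by cut-off functions and a diagonal
argument. It then estimates the energy of a product with a cut-off and derives
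two inequalities in a boundary layer, one of which rests on an estimate of
Ponce \cite{Pon04}. None of these steps is needed below.

The closest earlier argument is that of Jarohs and Weth \cite{JW20}. They prove
local compactness on $\R^d$ by averaging against a truncation of $\nu$ and
applying Jensen's inequality, and we take this idea from them. What we add is
to normalize the average separately at each point, using only the mass that
lies in the domain, and to bound that mass from below by Dini's argument.

Other approaches to the boundary use additional tools. Du, Mengesha and Tian
\cite{DMT18} treat vector fields and radial nonincreasing kernels with
$q(\delta)\to\infty$ by a boundary estimate. Bessas and Brusca \cite{BB25} go
through an extension theorem. Temgoua and Weth \cite{TW21} treat $p=2$ and
$\nu(h)=|h|^{-d}$, for which $q$ is constant, by a logarithmic Hardy
inequality. For their $L^\infty$ estimates they also bound the mass of the
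kernel from below with an interior cone, as we do in the class $\sA_2$.

The nonlocal Neumann problem goes back to \cite{DROV17}, and we use its
formulation in \cite{Fog20}. For kernels that are positive almost everywhere,
we obtain its well-posedness (Theorem \ref{thm:neumann}) and the compact
embedding of $W^p_\nu(\Omega|\R^d)$ (Corollary \ref{cor:any}) with no condition
on $\partial\Omega$. The Poincar\'e inequality used there is proved by chaining
two jumps, a device related to the iterated convolutions of
\cite[Lemma 2.7]{FKV15}. Further Poincar\'e inequalities for general kernels
can be found in \cite{Fog23}.

\subsection*{Outline}
Section \ref{sec:compact} contains the whole proof of the compactness theorem,
followed by comments on its hypotheses. Section \ref{sec:neumann} deals with
the Poincar\'e inequality and the Neumann problem.

\section{Compact embeddings}\label{sec:compact}

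We begin with a standard fact on convolutions (compare
\cite[Corollary 4.28]{Bre11}) and include its proof. For a bounded open set $D$
and a locally bounded measurable function $k$ on $\R^d$, put
\[
S_ku(x)=\int_Dk(x-y)u(y)\dd y .
\]

\begin{lemma}\label{lem:conv}
The function $S_k1$ is continuous on $\R^d$, and the operator
$S_k:L^p(D)\to L^p(D)$ is compact.
\end{lemma}

\begin{proof}
Take any ball $B_R\supset D$ and polynomials $P_j$ with
$\eps_j:=\|k-P_j\|_{L^1(B_{2R})}\to0$. By Young's inequality,
\[
\sup_{B_R}|S_k1-S_{P_j}1|\le\eps_j,\qquad
\|S_ku-S_{P_j}u\|_{L^p(D)}\le\eps_j\|u\|_{L^p(D)} .
\]
Each $S_{P_j}u$ is a polynomial of degree at most $\deg P_j$. Hence $S_k1$ is a
uniform limit of polynomials on $B_R$, and $S_k$ is a norm limit of operators
of finite rank.
\end{proof}

The next criterion is the key step. It requires neither \eqref{I1} nor any
regularity of the sets.

\begin{proposition}\label{prop:criterion}
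Let $D\supset\Omega$ be open and bounded, and assume that
\begin{equation}\label{eq:div}
\int_D\nu(x-y)\dd y=\infty\qquad\text{for every }x\in\overline\Omega .
\end{equation}
Then $\mathcal F=\{u\in L^p(D):\|u\|_{L^p(D)}\le1,\ [u]_{\Omega,D}\le1\}$ is
precompact in $L^p(\Omega)$.
\end{proposition}

\begin{proof}
Let $\eps>0$, and put $\nu_n=\nu\land n$ and $m_n=S_{\nu_n}1$. The sets
$\{m_n>\eps^{-p}\}$ are open by Lemma \ref{lem:conv}, and they increase with
$n$. By \eqref{eq:div} and monotone convergence they cover the compact set
$\overline\Omega$. So we can fix $n$ with $m_n>\eps^{-p}$ on $\overline\Omega$.
Define
\[
Tu(x)=\frac1{m_n(x)}\int_Du(y)\,\nu_n(x-y)\dd y,\qquad x\in\Omega .
\]
Since $1/m_n$ is bounded on $\Omega$, Lemma \ref{lem:conv} shows that
$T:L^p(D)\to L^p(\Omega)$ is compact. Jensen's inequality for the probability
measure $\nu_n(x-y)\dd y/m_n(x)$ on $D$ gives
\[
|u(x)-Tu(x)|^p\le\frac1{m_n(x)}\int_D|u(x)-u(y)|^p\nu_n(x-y)\dd y
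\le\eps^p\int_D|u(x)-u(y)|^p\nu(x-y)\dd y .
\]
Integrating over $\Omega$, we get $\|u-Tu\|_{L^p(\Omega)}\le\eps$ for all
$u\in\mathcal F$. Thus $\mathcal F$ lies within distance $\eps$ of the
precompact set $T(\mathcal F)$. As $\eps$ is arbitrary, $\mathcal F$ is totally
bounded in $L^p(\Omega)$.
\end{proof}

\begin{theorem}\label{thm:main}
If $(\nu,\Omega)$ belongs to $\sA_1$, $\sA_2$ or $\sA_3$, then the embeddings of
$W^p_\nu(\Omega)$ and of $W^p_\nu(\Omega|\R^d)$ into $L^p(\Omega)$ are compact.
In the class $\sA_2$, the condition on $q$ may be omitted.
\end{theorem}

\begin{proof}
Restriction maps $W^p_\nu(\Omega|\R^d)$ boundedly into $W^p_\nu(\Omega)$, so it
is enough to consider the latter space. By \eqref{I1} and \eqref{I2},
\begin{equation}\label{eq:ball}
\int_{B_r}\nu(h)\dd h=\infty\qquad\text{for every }r>0 .
\end{equation}
Hence the integral in \eqref{eq:div} is infinite at every point $x\in D$.

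\smallskip\noindent\emph{Class $\sA_1$.}
Let $D$ be an open ball containing $\overline\Omega$, so that \eqref{eq:div}
holds. If $u$ ranges over a bounded subset of $W^p_\nu(\Omega)$, then
$\|Eu\|_{L^p(D)}$ and $[Eu]_{\Omega,D}$ are bounded. Since $Eu|_\Omega=u$,
Proposition \ref{prop:criterion} gives the claim.

\smallskip
For the other two classes we apply Proposition \ref{prop:criterion} with
$D=\Omega$. It remains to verify \eqref{eq:div} at a point
$a\in\partial\Omega$. Recall that $\nu$ is even.

\smallskip\noindent\emph{Class $\sA_2$.}
In suitable orthonormal coordinates,
$\Omega\cap B_r(a)=\{x\in B_r(a):x_d>\gamma(x')\}$ for some $r>0$ and some
$L$-Lipschitz function $\gamma$ with $\gamma(a')=a_d$. Therefore $\Omega$
contains $a+\Gamma$, where $\Gamma=\{h\in B_r:h_d>L|h'|\}$. Since $\nu$ is
radial, polar coordinates and \eqref{eq:ball} give
\[
\int_\Omega\nu(y-a)\dd y\ge\int_\Gamma\nu(h)\dd h
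=\frac{|\Gamma|}{|B_r|}\int_{B_r}\nu(h)\dd h=\infty .
\]
The condition on $q$ has not been used.

\smallskip\noindent\emph{Class $\sA_3$.}
For every $\delta>0$ we have $\int_\Omega\nu(y-a)\dd y\ge\widetilde q(\delta)$.
Let $\delta\to0$.
\end{proof}

\subsection*{Comments}
Section 3.7 of \cite{Fog20} asks when the condition defining $\sA_3$ holds. It
turns out to be a pointwise condition.

\begin{remark}
We have $\widetilde q(\delta)\to\infty$ if and only if
$\int_\Omega\nu(y-a)\dd y=\infty$ for every $a\in\partial\Omega$. One direction
was just used. For the other, the functions
$a\mapsto\int_{\Omega_{1/n}}\nu_n(y-a)\dd y$ are continuous by Lemma
\ref{lem:conv} and increase to $\infty$ on the compact set $\partial\Omega$. By
the covering argument above, their minima tend to $\infty$. Thus
$\widetilde q(1/n)\to\infty$, and $\widetilde q$ is monotone. In particular,
$\sA_2\subset\sA_3$.
\end{remark}

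Unlike the condition on $q$, radial symmetry cannot simply be deleted from
$\sA_2$. To see this, we modify an example in \cite[Section 3.7]{Fog20} of a
triangle for which $\widetilde q$ vanishes.

\begin{counterexample}
Let $\Omega=\{x\in\R^2:|x_2|<x_1<1\}$. Put $\nu(h)=|h_2|^{-7/2}$ if
$|h_1|<h_2^2<1/4$, and $\nu(h)=0$ otherwise. Integration in $h_1$ gives
$2|h_2|^{-3/2}$, and $|h_2|\le|h|\le2|h_2|$ wherever $\nu>0$. Hence \eqref{I1}
and \eqref{I2} hold, and $q(\delta)\asymp\delta^{-1/2}\to\infty$.

For small $\eps>0$ let $u_\eps(x)=\max(1-x_1/\eps,0)$, so that
$\|u_\eps\|^p_{L^p(\Omega)}=c_p\eps^2$. Suppose that $x,x+h\in\Omega$,
$x_1<\eps$ and $\nu(h)>0$. Then $|h_2|<2x_1+|h_1|<2\eps+|h_2|/2$, so
$|h_2|<4\eps$. Moreover, $|u_\eps(x+h)-u_\eps(x)|\le h_2^2/\eps$. Since
$|\Omega\cap\{x_1<\eps\}|=\eps^2$, we obtain
\[
[u_\eps]^p_{\Omega,\Omega}\le2\eps^{2-p}\int_{-4\eps}^{4\eps}2|t|^{2p-3/2}\dd t
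=C\eps^{p+3/2}\le C\eps^2 .
\]
The functions $u_\eps/\|u_\eps\|_{L^p(\Omega)}$ are therefore bounded in
$W^p_\nu(\Omega)$. They have norm one in $L^p(\Omega)$ and tend to zero
pointwise, so the embedding of $W^p_\nu(\Omega)$ is not compact.
\end{counterexample}

\section{Poincar\'e inequality and the Neumann problem}\label{sec:neumann}

In this section we assume \eqref{I1} and that $\nu>0$ almost everywhere. The
latter is the full support assumption under which \cite{Fog20} studies the
Neumann problem. We write $u_\Omega$ for the mean of $u$ over $\Omega$.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
Let $D\supset\Omega$ be open and bounded. There is $C>0$ such that
\[
\|u-u_\Omega\|_{L^p(D)}\le C\,[u]_{\Omega,D}
\]
for every measurable $u:D\to\R$ with $u|_\Omega\in L^p(\Omega)$.
\end{lemma}

\begin{proof}
Put $k=\nu\land1$ and $w(x,y)=\int_\Omega k(z-x)k(z-y)\dd z>0$. The function
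$w$ is continuous, because $k\le1$ and $x\mapsto k(\cdot-x)$ is continuous with
values in $L^1(\Omega)$. Hence $w\ge c>0$ on $D\times D$. Multiply
\[
|u(x)-u(y)|^p\le2^{p-1}\big(|u(z)-u(x)|^p+|u(z)-u(y)|^p\big)
\]
by $k(z-x)k(z-y)$ and integrate over $x,y\in D$ and $z\in\Omega$. Together with
Jensen's inequality, this gives
\[
c\,|\Omega|\,\|u-u_\Omega\|^p_{L^p(D)}
\le c\int_D\int_D|u(x)-u(y)|^p\dd y\dd x
\le2^p|D|\,[u]^p_{\Omega,D}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:any}
If also \eqref{I2} holds, then the embedding of $W^p_\nu(\Omega|\R^d)$ into
$L^p(\Omega)$ is compact for every bounded open set $\Omega$.
\end{corollary}

\begin{proof}
Let $D$ be an open ball containing $\overline\Omega$. By Lemma
\ref{lem:poincare}, bounded subsets of $W^p_\nu(\Omega|\R^d)$ are bounded in
$L^p(D)$. By \eqref{eq:ball}, Proposition \ref{prop:criterion} applies.
\end{proof}

Now let $p=2$, $V=W^2_\nu(\Omega|\R^d)$, $V^\perp=\{v\in V:v_\Omega=0\}$ and
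\[
\cE(u,v)=\frac12\iint_{(\Omega^c\times\Omega^c)^c}
(u(x)-u(y))(v(x)-v(y))\,\nu(x-y)\dd y\dd x .
\]
Fix a measurable set $K\subset\Omega$ with $|K|>0$, and put
$\nu_K(y)=\operatorname*{ess\,inf}_{x\in K}\nu(y-x)$.

\begin{theorem}\label{thm:neumann}
Let $f\in L^2(\Omega)$ and $g\in L^2(\Omega^c,\nu_K)$, and put
$\ell(v)=\int_\Omega fv+\int_{\Omega^c}gv\,\nu_K$. There is exactly one
$u\in V^\perp$ with $\cE(u,v)=\ell(v)$ for all $v\in V^\perp$. It satisfies
\[
\|u\|_V\le C\big(\|f\|_{L^2(\Omega)}+\|g\|_{L^2(\Omega^c,\nu_K)}\big),
\qquad C=C(d,\Omega,K,\nu).
\]
If the compatibility condition $\ell(1)=0$ holds, then the functions $w\in V$
with $\cE(w,v)=\ell(v)$ for all $v\in V$ are precisely $w=u+c$, $c\in\R$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:poincare}, a Cauchy sequence in $V$ converges in $L^2$ on
every ball. A subsequence then converges almost everywhere, and Fatou's lemma
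gives convergence in $V$. Thus $V$ and $V^\perp$ are Hilbert spaces. We have
$\frac12[v]^2_{\Omega,\R^d}\le\cE(v,v)\le[v]^2_{\Omega,\R^d}$. So Lemma
\ref{lem:poincare} with $D=\Omega$ shows that $\cE$ is an equivalent scalar
product on $V^\perp$.

By Fubini's theorem, for almost every $x\in K$ we have
$\nu_K\le\nu(\cdot-x)$ almost everywhere. Any such $x$ has positive distance
from $\Omega^c$, so $M:=\int_{\Omega^c}\nu_K$ is finite by \eqref{I1}.
Integrating
\[
v(y)^2\nu_K(y)\le2(v(x)-v(y))^2\nu(x-y)+2v(x)^2\nu_K(y)
\]
over $(x,y)\in K\times\Omega^c$ gives
\[
|K|\,\|v\|^2_{L^2(\Omega^c,\nu_K)}
\le2[v]^2_{\Omega,\R^d}+2M\|v\|^2_{L^2(\Omega)} .
\]
Hence $|\ell(v)|\le C(\|f\|_{L^2(\Omega)}+\|g\|_{L^2(\Omega^c,\nu_K)})\|v\|_V$.
The Riesz representation theorem yields the existence and uniqueness of $u$,
together with the estimate. The last assertion follows because
$V=V^\perp\oplus\R$ and $\cE(1,\cdot)=0$.
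\end{proof}

\end{document}
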